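\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\begin{frontmatter}

\title{Helicity modulus and phase transition in the XY-model on Menger sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-temperature helicity modulus $\gamma_m(T)$ of the classical
XY-model on the Menger sponge of order $m$. We prove that
$1-T/2-O(T^2)\le\gamma_m(T)/\gamma_m(0)\le1$ uniformly in $m$, with closed or
periodic boundary condition, and we find the exact term linear in $T$ in the
periodic case. At high temperature the same ratio tends to zero as $m\to\infty$.
The stiffness therefore has a transition at a finite temperature, contrary to the
conclusion drawn from Monte Carlo data (Przedborski and Mitrovi\'c, 2013). The
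decrease of $\gamma_m$ with system size is a geometric effect, already present at
$T=0$. The stiff phase exists on every generalized Sierpi\'nski carpet of spectral
dimension above two, and on none of spectral dimension below two.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Monte Carlo studies have found no finite-temperature transition of the classical
XY-model on the Sierpi\'nski gasket~\cite{gasket} or pyramid~\cite{pyramid}, both
of which are finitely ramified. Gefen {\it et al.}~\cite{gam} argued that
continuous spins also fail to order on infinitely ramified carpets of fractal
dimension below two, and proposed the study of higher dimensions. Przedborski and
Mitrovi\'c~\cite{pm} carried out such a study on the Menger sponge. Their helicity
modulus per site was zero with open boundary condition. With closed boundary
condition it decreased with the number of sites $N$, and was fitted by a power of
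$1/\ln N$. They concluded that the model has no phase transition.

Work on spin correlations points the other way. Cassi~\cite{cassi} excluded
magnetization on recurrent graphs, and Burioni {\it et al.}~\cite{bcv} argued that
it occurs on graphs that are transient on the average. Long range order on
$\mathbb Z^d$, $d\ge3$, has proofs by reflection positivity~\cite{fss} and by
duality~\cite{fs,kk}. Garban and Spencer~\cite{gs} gave a proof that needs no
translation invariance. It combines Nishimori disorder~\cite{nishimori}, the
synchronization method of Abbe {\it et al.}~\cite{abbe}, and a correlation
inequality~\cite{mmp}, and it has been extended to random graphs~\cite{dg}.
These results do not give the helicity modulus~\cite{fbj}, which is a difference
of two large terms. A Gaussian upper bound for it holds on every graph (see van
Engelenburg and Lis~\cite{vel}). We know of no earlier matching lower bound on a
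fractal.

Here we prove such a bound. The Menger sponge $S_m$ of order $m\ge1$ has side
$L=3^m$. Its $N=20^m$ sites are the points of $\{0,\dots,L-1\}^3$ for which, at
each ternary position, at most one coordinate has the digit 1. Bonds join sites
at distance one. The Hamiltonian is
\[
 H=-\sum_{\langle x,y\rangle}\cos(\theta_x-\theta_y),\qquad
 \theta_x\in\T=\mathbb R/2\pi\mathbb Z ,
\]
and $\beta=1/T$. Our main result is that there are $T_0>0$ and $K$, independent of
$m$, such that the helicity modulus per site obeys
\begin{equation}\label{main}
 \Big(1-\frac T2-KT^2\Big)\gamma_m(0)\le\gamma_m(T)\le\gamma_m(0),
 \qquad T\le T_0 .
\end{equation}
For the closed boundary condition of Ref.~\cite{pm}, $\gamma_m(0)$ is of exact
order $(9/20)^m$. So $\gamma_m$ does vanish in the thermodynamic limit, but it does
so even in the ground state. The ratio $\gamma_m(T)/\gamma_m(0)$ stays near one at
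low temperature and tends to zero at high temperature.

As in Ref.~\cite{gs}, we pass to a model with random phases and solve an
estimation problem there. What is new is that the stiffness, and not only the
spin correlation, is reduced to such a problem, and that the estimator loses
nothing from one length scale to the next. Section~\ref{calc} develops the method.
Section~\ref{res} states, proves and discusses the results, and
Section~\ref{concl} concludes.

\section{Calculation}\label{calc}

We use three boundary conditions. The open one (OBC) adds no bonds to $S_m$. The
closed one (CBC) adds twelve \emph{closing bonds}, one between the two corners of
each edge of the cube. The periodic one (PBC) joins each site of a face to the
corresponding site of the opposite face; this is possible because opposite faces
are identical. The resulting graph is denoted by $G$. Constants $K$ may change
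from line to line, but never depend on $m$, $\beta$ or the twist.

A \emph{form} is an antisymmetric function on oriented bonds, with values in
$\mathbb R$ or $\T$. We write $dg_{xy}=g_y-g_x$ and $(a,j)=\sum_ea_ej_e$, each bond
being counted once. A \emph{flow} is a real form orthogonal to all gradients, and
$\Pi$ is the orthogonal projection onto flows. For $t\in\T$, $|t|$ is the distance
to zero and $st$ is the representative in $(-\pi,\pi)$, with $s\pi=0$ so that $s$
is odd. We put $\|a\|_U^2=\sum_{e\subset U}|a_e|^2$. A function of a form $\eta$ is
\emph{gauge invariant} if it is unchanged by $\eta\to\eta+dg$.

The twisted partition function and the stiffness against a real form $a$ are
\[
 Z(\omega)=\int\exp\Big(\beta\sum_e\cos(d\theta_e+\omega_e)\Big)
 \prod_x\frac{d\theta_x}{2\pi},\qquad
 \Upsilon(a)=-\frac{\partial^2}{\partial t^2}\ln Z(ta)\Big|_{t=0}.
\]
Thermal averages are written $\langle\cdot\rangle_\omega$. Since $Z$ is gauge
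invariant, $\Upsilon(a)=\Upsilon(j)$ with $j=\Pi a$. Differentiation gives
\begin{equation}\label{upper}
 \Upsilon(a)=\beta\sum_ej_e^2\langle\cos d\theta_e\rangle_0
 -\Big\langle\Big(\beta\sum_ej_e\sin d\theta_e\Big)^2\Big\rangle_0
 \le\beta\|j\|^2 .
\end{equation}

Let $b$ equal 1 on the added bonds that lead from $x_1=L-1$ to $x_1=0$, and 0 on
all other bonds. A uniform vector potential along the first axis is the form
$a=dx_1+Lb$, in which these bonds count as steps of length one. (If they carry no
phase, $L$ is replaced by $L-1$, which changes none of the conclusions.) The
helicity modulus per site is $T\Upsilon(a)/N$, that is,
\begin{equation}\label{gamma}
 \gamma_m(T)=(9/20)^m\,T\,\Upsilon(b).
\end{equation}
Its harmonic value is $\gamma_m(0)=(9/20)^mC_m$, where
$C_m=\|\Pi b\|^2=\min_g\|b-dg\|^2$ is the electrical conductance around the sample.
With OBC we have $b=0$, so $\gamma_m$ vanishes identically for any lattice.

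We first compare $\Upsilon$ with a disordered model. Choose a family, possibly
empty, of disjoint connected subgraphs of $G$, called \emph{blocks}. Define a
random $\T$-valued form $\eta$, the \emph{noise}, as follows. On each block
$\eta=d\phi$, where $\phi$ is an independent sample of the XY-model on that block.
On each remaining bond $\eta_e$ is independent with density proportional to
$e^{\beta\cos\eta_e}$.

\begin{lemma}\label{compare}
For every real form $j$ and every bounded measurable gauge invariant $\Phi$,
\[
 \Upsilon(j)\ge\beta\sum_ej_e^2\,\E\cos\eta_e
 -\beta^2\,\E\Big(\sum_ej_e\sin\eta_e-\Phi(\eta)\Big)^2 .
\]
\end{lemma}

\begin{proof}
We start from an XY version of the inequality of Regev and
Stephens-Davidowitz~\cite{rsd} for lattice Gaussians (see also~\cite{ahps}). It
follows from their Cauchy--Schwarz argument and Ginibre's
duplication~\cite{ginibre}. In the product $Q(u,v)=Z(u+v)Z(u-v)$ write the two
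spin configurations as $\phi+\chi$ and $\phi-\chi$. This substitution preserves
Haar measure, so
\[
 Q(u,v)=\iint\exp\Big(2\beta\sum_e\cos(d\phi_e+u_e)\cos(d\chi_e+v_e)\Big).
\]
Expanding the exponential shows that $Q$ is a positive semidefinite kernel. Hence
$Q(u,v)^2\le Q(u,u)Q(v,v)$. With $u+v=\omega$ and $u-v=tj$ this reads
\[
 Z(\omega)^2Z(tj)^2\le Z(0)^2Z(\omega+tj)Z(\omega-tj).
\]
The terms of order $t^2$ in the logarithms give, for every $\omega$,
\begin{equation}\label{hess}
 \Upsilon(j)\ge\beta\sum_ej_e^2\langle\cos(d\theta_e+\omega_e)\rangle_\omega
 -\beta^2\Var_\omega\Big(\sum_ej_e\sin(d\theta_e+\omega_e)\Big).
\end{equation}

The noise has density proportional to $w(\eta)=\exp(\beta\sum_e\cos\eta_e)$ with
respect to Haar measure on the group of forms that are gradients on each block.
This group contains all gradients. Substituting $\eta\to\eta-d\theta$ in the
integral of $w(\eta)w(\eta+d\theta)F(\eta+d\theta)/Z(\eta)$ and integrating over
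$\theta$ gives the Nishimori identity
\begin{equation}\label{nish}
 \E\langle F(\eta+d\theta)\rangle_\eta=\E F(\eta).
\end{equation}
Put $\omega=\eta$ in (\ref{hess}), and bound the variance by the mean square
deviation from $\Phi(\eta)=\Phi(\eta+d\theta)$. Averaging with (\ref{nish}) proves
the lemma.
\end{proof}

The geometry enters through a Poincar\'e inequality. Below, $\Var_U$ is the
variance under the uniform distribution on $U$.

\begin{lemma}\label{poincare}
There is a constant $K_0$ such that, if $U$ is $S_r$ or the union of two copies of
$S_r$ joined along a face, then every real $g$ satisfies
\begin{equation}\label{P}
 \Var_Ug\le\delta\,\|dg\|_U^2,\qquad\delta=K_0(3/4)^r .
\end{equation}
Also $|g_x-g_y|^2\le K_0\|dg\|^2_{S_r}$ for all $x,y\in S_r$.
\end{lemma}

\begin{proof}
For a subsponge $B$ of order $k$, let $A(B)$ be the mean of $g$ over its $8^k$
sites whose coordinates within $B$ have no digit 1. If $B$ and $B'$ are adjacent,
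translation pairs these sites. The pairs are joined along $4^k$ straight lines of
the sponge. Each line has at most $2\cdot3^k$ bonds, and each bond serves at most
$2^k$ pairs. By Cauchy--Schwarz,
\begin{equation}\label{adj}
 |A(B)-A(B')|^2\le2(3/4)^k\|dg\|^2_{B\cup B'} .
\end{equation}
Let $B^+$ be the subsponge of order $k+1$ containing $B$. Then $A(B^+)$ is the
mean of $A$ over the eight corner pieces of $B^+$, and the twenty pieces are
connected. Thus
\[
 |A(B)-A(B^+)|\le27(3/4)^{k/2}\|dg\|_{B^+}.
\]
Write $g_x-A(S_r)$ as the sum of these increments over $k<r$. This gives the
pointwise bound. The root mean square over $x$ of the $k$th increment is at most
$27(3/4)^{k/2}20^{-(r-k-1)/2}\|dg\|$, and summing gives (\ref{P}) for $S_r$. For
two copies use (\ref{adj}) once more.
\end{proof}

We now construct $\Phi$. The linear function $(j,s\eta)$ would be a good choice,
but it is not gauge invariant, because $\eta$ is defined only modulo $2\pi$. The
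next lemma repairs this. Call a random form \emph{$\ell$-dependent} if its
restrictions to two sets of bonds are independent whenever the graph distance
between their endpoints exceeds $\ell$. Fix $p=42$, so that
\begin{equation}\label{p}
 400\,(3/4)^{p/2}<1 .
\end{equation}

\begin{lemma}\label{decode}
Let $\ell\ge0$ be an integer, with $\ell=0$ in the case of CBC. There are $\mu_*>0$
and $K$, depending only on $\ell$, with the following property. Let $\eta$ be an
$\ell$-dependent $\T$-valued form on $G$ with the same law as $-\eta$, and suppose
$\mu=\max_e\E|\eta_e|^p\le\mu_*$. Then for every flow $j$ there is a bounded gauge
invariant $\Phi$ with
\[
 \E\big(\Phi(\eta)-(j,s\eta)\big)^2\le K\mu\|j\|^2 .
\]
\end{lemma}

\begin{proof}
Let $r$ be a large integer, chosen below, and put $M=20^r$ and
$n=\lceil m/r\rceil$. For $0\le k<n$ let $G_k$ be the sponge of order $m-kr$,
periodic if $G$ is periodic and open otherwise. For $k<n-1$ the \emph{cells} of
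$G_k$ are its subsponges of order $r$; they are the sites of $G_{k+1}$. The graph
$G_{n-1}$ is a single cell, and $G_n$ is a point. A \emph{patch} is a cell or the
union of two adjacent cells. It is connected and has at most $2M$ sites and $6M$
bonds. Let $U(e)$ be the smallest patch containing the bond $e$.

\smallskip\noindent{\it Step 1: one coarse-graining step.}
Let $\eta$ be a form on $G_k$. On each patch $U$ choose $\psi^U:U\to\T$ minimizing
$\|\eta-d\psi^U\|_U$. A \emph{centre} of a $\T$-valued function $g$ on a cell is a
minimizer $c$ of $\sum_x|g_x-c|^2$. There are finitely many centres, and finitely
many $\psi^U$ up to constants. Indeed, a minimizing residual is bounded and is the
projection onto flows of one of the real lifts of $\eta$, and these projections
form a discrete set; the argument for centres is the same. All choices are made
uniformly at random, independently for different patches.

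On each cell $B$ subtract a centre from $\psi^B$, and call the resulting function
on $G_k$ simply $\psi$. For adjacent cells $B,B'$ put $U=B\cup B'$, choose centres
$c_B,c_{B'}$ of $\psi^U-\psi$ on $B$ and on $B'$, and define the coarse form
\[
 \eta'_{BB'}=c_{B'}-c_B .
\]
Write $e'$ for the image of $e$ in $G_{k+1}$, and set $\eta'_{e'}=0$ when $e$ lies
inside a cell. The residual and the error are the real forms
\begin{equation}\label{reserr}
 \rho_e=s(\eta_e-d\psi_e-\eta'_{e'}),\qquad
 \varepsilon_e=\rho_e+d(s\psi)_e+s\eta'_{e'}-s\eta_e .
\end{equation}

This step has three properties. First, it is local: $\rho_e$, $\varepsilon_e$ and
$\eta'_{e'}$ depend only on the data and random choices in $U(e)$. Distances do not
increase under coarse-graining, so $\eta'$ is $\ell$-dependent if $\eta$ is.
Second, the step is odd in law under $\eta\to-\eta$. Third, it is gauge covariant.
If $\eta$ is replaced by $\eta+dg$, the random choices can be matched so that
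\begin{equation}\label{cov}
 \psi\to\psi+g-g',\qquad\eta'\to\eta'+dg',\qquad\rho\to\rho ,
\end{equation}
where $g'$ is constant on each cell.

\smallskip\noindent{\it Step 2: deterministic bounds.}
Comparison with the zero function gives $\|d\psi^U\|_U\le2\|\eta\|_U$. A centre
$c$ of $g$ obeys $|c|\le2\operatorname{rms}(g)$, where rms is the root mean square
of $|g_x|$. Since cells are connected, it follows that
\begin{equation}\label{psi}
 |\psi_x|\le4M\|\eta\|_B\qquad(x\in B).
\end{equation}
Now let $k<n-1$. Apply (\ref{P}) to the real and imaginary parts of
$e^{i\psi^U}$, and use $|t|\le\frac\pi2|e^{it}-1|$. The mean of
$|\psi^U_x-\psi^U_y|^2$ over $x,y\in U$ is then at most
$\sigma_U^2=2\pi^2\delta\|\eta\|_U^2$. For $U=B\cup B'$ we may therefore fix the
constant in $\psi^U$ so that its rms on each of the two cells is at most
$\sqrt2\,\sigma_U$. The rms of $\psi$ on each cell is at most $\sigma_U$. Hence
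\begin{equation}\label{lip}
 |\eta'_{BB'}|\le4(1+\sqrt2)\sigma_U\le50\sqrt\delta\,\|\eta\|_U .
\end{equation}

There is $\tau>0$, depending only on $M$, such that all the angles in Step~1 are
below $\pi/10$ on a patch with $\|\eta\|_U\le\tau$. In that case the minimizations
are ordinary least squares: $d\psi^U$ is the projection of $s\eta$ onto gradients,
and centres are arithmetic means. Thus $\eta'_{BB'}$ is the mean of $\psi^U$ on
$B'$ minus its mean on $B$. By (\ref{P}) it has the form
\begin{equation}\label{lin}
 s\eta'_{BB'}=(\lambda,s\eta),\qquad\|\lambda\|\le2\sqrt\delta ,
\end{equation}
for a deterministic $\lambda$ supported in $U$. At every level, including the
last, we also have
\begin{equation}\label{err}
 |\varepsilon_e|\le5\pi,\qquad
 \varepsilon_e=0\ \text{ if }\ \|\eta\|_{U(e)}\le\tau .
\end{equation}

\smallskip\noindent{\it Step 3: the noise contracts.}
Iterate Step~1, starting from $\eta^{(0)}=\eta$ on $G_0$, and put
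$\mu_k=\max_e\E|\eta^{(k)}_e|^p$. We drop the index on $\eta^{(k)}$ in this step.
At most $D=D(\ell)$ bonds lie within distance $\ell$ of a given bond. The bonds can
thus be split into $D$ classes, each consisting of independent variables. These
have mean zero by symmetry, and the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{good}
 \E|(\lambda,s\eta)|^p\le(c_p\sqrt D\,\|\lambda\|)^p\mu_k ,
\end{equation}
with $c_p$ depending only on $p$.

Call a bond of $U$ \emph{large} if $|\eta_e|>\tau/\sqrt{12M}$, and let $\nu$ be the
number of large bonds. If $\|\eta\|_U>\tau$, the large bonds carry at least half of
$\|\eta\|_U^2$, so that
\[
 \|\eta\|_U^p\le(2\nu)^{p/2}\sum_{e\subset U}|\eta_e|^p .
\]
Fix $e$. Then $\nu\le D$ unless some bond of $U$ at distance more than $\ell$ from
$e$ is large. That event is independent of $\eta_e$ and has probability at most
$K\mu_k$, where $K$ may now depend on $r$. Therefore
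\begin{equation}\label{bad}
 \E\big[\|\eta\|_U^p\,;\,\|\eta\|_U>\tau\big]\le6M(2D)^{p/2}\mu_k+K\mu_k^2 .
\end{equation}
Use (\ref{lin}) and (\ref{good}) on the event $\|\eta\|_U\le\tau$, and (\ref{lip})
and (\ref{bad}) on its complement. This yields
\[
 \mu_{k+1}\le K_1\,\delta^{p/2}M\mu_k+K\mu_k^2 ,
\]
where $K_1$ depends on $p$ and $\ell$ but not on $r$. By (\ref{p}),
$\delta^{p/2}M^2\to0$ as $r\to\infty$. Fix $r$ so that
$K_1\delta^{p/2}M\le1/(8M)$, and then $\mu_*$ so that $K\mu_*\le1/(8M)$. By
induction,
\begin{equation}\label{decay}
 \mu_k\le(4M)^{-k}\mu .
\end{equation}

\smallskip\noindent{\it Step 4: summation over scales.}
Let $x_k$ and $e_k$ be the images in $G_k$ of a site and a bond of $G_0$. A form is
taken to be zero on a bond that has collapsed to a site. Define
\[
 \xi_e=\sum_{k<n}\rho^{(k)}_{e_k},\qquad
 \Psi_x=\sum_{k<n}\psi^{(k)}_{x_k}\in\T,\qquad
 \widetilde\Psi_x=\sum_{k<n}s\psi^{(k)}_{x_k}\in\mathbb R .
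\]
On closing bonds put $\xi_e=s(\eta_e-d\Psi_e)$ and
$\varepsilon^*_e=\xi_e+d\widetilde\Psi_e-s\eta_e$. By (\ref{cov}), the change
$\eta\to\eta+dg$ sends $\Psi$ to $\Psi+g$ plus a constant and leaves $\xi$
unchanged. Hence
\[
 \Phi(\eta)=\E[(j,\xi)\mid\eta]
\]
is bounded and gauge invariant.

Summing (\ref{reserr}) over the levels gives
$\xi_e+d\widetilde\Psi_e-s\eta_e=\sum_k\varepsilon^{(k)}_{e_k}$ on $G_0$. Since $j$
is orthogonal to gradients,
\begin{equation}\label{tele}
 (j,\xi)-(j,s\eta)=\sum_{k<n}(j^{(k)},\varepsilon^{(k)})+(j,\varepsilon^*),
 \qquad j^{(k)}_f=\sum_{e:\,e_k=f}j_e .
\end{equation}
At most $M$ bonds join two cells, so $\|j^{(k)}\|^2\le M^k\|j\|^2$. Each
$\varepsilon^{(k)}_f$ has mean zero by oddness, has second moment at most $K\mu_k$
by (\ref{err}), and is correlated with at most $K$ others by locality. With
(\ref{decay}) we obtain
\[
 \E(j^{(k)},\varepsilon^{(k)})^2\le K4^{-k}\mu\|j\|^2 .
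\]
For the last term, (\ref{psi}) and (\ref{decay}) give
\begin{equation}\label{Psi}
 \E\Big(\sum_k|\psi^{(k)}_{x_k}|\Big)^p\le K\mu .
\end{equation}
For a closing bond $e=xy$ let
$Y=|\eta_e|+\sum_k(|\psi^{(k)}_{x_k}|+|\psi^{(k)}_{y_k}|)$. Then
$\varepsilon^*_e=0$ if $Y<\pi$, and $|\varepsilon_e^*|\le2Y$ otherwise. So
$\E|\varepsilon^*_e|^2\le\E Y^p\le K\mu$, and there are only twelve such bonds.
Minkowski's inequality in (\ref{tele}), followed by Jensen's inequality, completes
the proof.
\end{proof}

\section{Results and Discussion}\label{res}

The first result holds for all twists at once. Taking $a=b$ gives (\ref{main}).

\begin{theorem}\label{t1}
There are $\beta_0$ and $K$ such that for all $\beta\ge\beta_0$, all $m\ge1$, each
of the three boundary conditions, and every real form $a$,
\[
 \Big(\beta-\frac12-\frac K\beta\Big)\|\Pi a\|^2\le\Upsilon(a)\le\beta\|\Pi a\|^2 .
\]
\end{theorem}

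\begin{proof}
The upper bound is (\ref{upper}). For the lower bound put $j=\Pi a$. Consider any
noise of Lemma~\ref{compare} that is $\ell$-dependent and has
$\E|\eta_e|^p\le K\beta^{-p/2}$. Take $\Phi$ from Lemma~\ref{decode}. The variables
$\sin\eta_e-s\eta_e$ are centred, $\ell$-dependent and bounded by $|\eta_e|^3/6$.
Hence, for large $\beta$,
\[
 \E\Big(\sum_ej_e\sin\eta_e-\Phi\Big)^2\le K(\beta^{-3}+\beta^{-p/2})\|j\|^2 ,
\]
and Lemma~\ref{compare} gives
\begin{equation}\label{lower}
 \Upsilon(a)\ge\beta\sum_ej_e^2\,\E\cos\eta_e-\frac K\beta\|j\|^2 .
\end{equation}
Now use no blocks. Then $\ell=0$, the moment bound holds, and in terms of modified
Bessel functions
$\beta\,\E\cos\eta_e=\beta I_1(\beta)/I_0(\beta)=\beta-\frac12+O(1/\beta)$.
\end{proof}

Large blocks close the remaining gap. Let $R_e\le1$ be the effective resistance in
$G$ between the ends of $e$, every bond having unit resistance.

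\begin{theorem}\label{t2}
With OBC or PBC, and with $j=\Pi a$,
\[
 \Upsilon(a)=\sum_e\Big(\beta-\frac{R_e}2\Big)j_e^2+o(1)\|j\|^2
 \qquad(\beta\to\infty),
\]
uniformly in $m$ and $a$. In particular, with PBC and $j=\Pi b$,
\[
 \frac{\gamma_m(T)}{\gamma_m(0)}
 =1-\frac T2\,\frac{\sum_eR_ej_e^2}{\sum_ej_e^2}+o(T)
 \qquad\text{uniformly in }m .
\]
\end{theorem}

\begin{proof}
Let $e=xy$, and let $v$ be the potential of a unit current from $x$ to $y$ in $G$.
Then $v_x-v_y=\|dv\|^2=R_e$, and $v$ has oscillation at most one. The
McBryan--Spencer bound~\cite{mcs} states that, for every real $u$,
\[
 \langle\cos d\theta_e\rangle_0\le
 \exp\Big(u_y-u_x+\beta\sum_f(\cosh du_f-1)\Big).
\]
With $u=v/\beta$ it gives
$\beta\langle\cos d\theta_e\rangle_0\le\beta-R_e/2+K/\beta$. The upper bound now
follows from (\ref{upper}).

For the lower bound fix integers $q\le h$, with $h$ a power of 3. If $L\le h$, take
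$G$ itself as the only block. Otherwise cut $G$ along a cubic grid of mesh $h$, in
any of its $h^3$ positions, and take the connected pieces as blocks. The noise is
$h^3$-dependent, and only finitely many graphs occur as blocks. Laplace's method
on these graphs gives
\[
 \E|\eta_e|^p\le K_h\beta^{-p/2},\qquad
 \beta\,\E\cos\eta_e\ge\beta-\widetilde R_e/2-K_h/\beta .
\]
Here $\widetilde R_e$ is the resistance within the block, and $\widetilde R_e=1$ for
a cut bond. So (\ref{lower}) applies with a constant $K_h$. If $L\le h$ then
$\widetilde R_e=R_e$ and we are done.

Let $L\ge3h$. For all but a fraction $6q/h$ of the grid positions, the block of $x$
contains the ball of radius $q$ about $x$. Let $\tilde v$ then be the potential of
the unit current from $x$ to $y$ in the block. The function $\tilde v-v$ is harmonic
inside the ball and has oscillation at most two.

Barlow and Bass~\cite{bb} proved the elliptic Harnack inequality on
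$S_\infty=\bigcup_mS_m$: a nonnegative function harmonic in a ball has comparable
maximum and minimum on the concentric ball of half the radius, with a uniform
constant. Our ball can be regarded as a ball of $S_\infty$. For OBC, reflect $x$
into the octant of the cube nearest the origin. For PBC, lift the ball to the
$2\times2\times2$ array of copies of $S_m$ that $S_\infty$ contains at the
positions $L\cdot(\{8,9\}\times\{2,3\}\times\{0,1\})$. Iterating the Harnack
inequality over dyadic radii gives, for some $\alpha>0$,
\[
 \widetilde R_e-R_e=(\tilde v-v)_x-(\tilde v-v)_y\le Kq^{-\alpha}.
\]
Average (\ref{lower}) over the grid positions. The result is the claimed lower
bound with error $(Kq^{-\alpha}+3q/h+K_h/\beta)\|j\|^2$. Choose $q$, then $h$, then
$\beta$ large.
\end{proof}

We turn to the size dependence and to the transition itself.

\begin{theorem}\label{t3}
\begin{itemize}
\item[(i)] For CBC, $(1+K_0)^{-1}\le C_m\le4$. For PBC, $(4/3)^m\le C_m\le2^m$.
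\item[(ii)] For either boundary condition and $\beta<2/5$, there is $K(\beta)$ with
\[
 \gamma_m(T)/\gamma_m(0)\le K(\beta)\,20^{m/2}(5\beta/2)^{3^m/2}.
\]
\item[(iii)] For either boundary condition there is $T_c\in(0,5/2]$ such that
$\liminf_m\gamma_m(T)/\gamma_m(0)$ is positive for $T<T_c$ and zero for $T>T_c$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For CBC, $C_m\le\|b\|^2=4$. If $dg=t$ on one closing bond with $b=1$,
Lemma~\ref{poincare} gives $\|b-dg\|^2\ge(1-t)^2+t^2/K_0\ge(1+K_0)^{-1}$.

For PBC there are $4^m$ disjoint straight rings of $3^m$ bonds, and each
contributes at least $3^{-m}$ to $\|b-dg\|^2$. For the upper bound let $g$ depend
only on $x_1$. If layer $x_1$ has $n_{x_1}$ sites, the best such $g$ gives
$C_m^{-1}\ge\sum_{x_1}1/n_{x_1}=(\frac18+\frac14+\frac18)^m$.

(ii) Fourier expansion gives $Z(a)=\sum_ne^{i(n,a)}\prod_eI_{n_e}(\beta)$, summed
over integer flows $n$. Give $n$ probability proportional to
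$\prod_eI_{n_e}(\beta)$. Then $\Upsilon(b)=\E W^2$ for the integer winding number
$W=(n,b)=(n,j)$, where $j=\Pi b$. Continuation to an imaginary twist gives
$\E e^{tW}\le\exp(\beta\sum_e(\cosh tj_e-1))$. For $t=C_m^{-1/2}$ we have
$|tj_e|\le1$, and hence
\begin{equation}\label{mgf}
 \E\exp(|W|/\sqrt{C_m})\le2e^\beta .
\end{equation}
In particular $\E W^4\le Ke^\beta C_m^2$.

If $W\ne0$, there is a simple directed cycle with nonzero winding along which
$n_e\ge1$. Its length $k$ is at least $L$. Subtracting a given cycle from $n$, and
using $I_{t}(\beta)\le\frac\beta2I_{t-1}(\beta)$ for integers $t\ge1$, bounds the
probability of that cycle by $(\beta/2)^k$. There are at most $6N5^{k-1}$ cycles of
length $k$. So $\mathbb P(W\ne0)\le K(\beta)N(5\beta/2)^L$, and Cauchy--Schwarz
gives (ii).

(iii) The inequality of Messager {\it et al.}~\cite{mmp} states that
\begin{equation}\label{mmp}
 |\langle e^{i(\theta_y-\theta_x)}\rangle_\omega|
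 \le\langle\cos(\theta_y-\theta_x)\rangle_0
\end{equation}
for all $x,y,\omega$. It implies $\partial_\beta\ln(Z(\omega)/Z(0))\le0$, so
$\Upsilon(b)$ is nondecreasing in $\beta$. Now apply (ii) and Theorem~\ref{t1}.
\end{proof}

These results account for the trend seen in Ref.~\cite{pm}. For CBC, $C_1=4/3$ and
$\gamma_1(0)=3/5$, close to the value $0.59$ of the fit in that paper at $N=20$. By
Theorems~\ref{t1} and~\ref{t3}, the asymptotic law at every sufficiently low
temperature is
\[
 \gamma_m(T)\asymp(9/20)^m=N^{-0.2665\ldots},
\]
and not a power of $1/\ln N$. The decay comes from the factor $L^2/N$ in
(\ref{gamma}), together with the fact that only four closing bonds carry the
twist. Even with PBC we have $\gamma_m(0)\le(9/10)^m$, although the total stiffness
$\Upsilon(b)$ then diverges at low temperature.

The low-temperature phase is also ordered in the usual sense, as expected from
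Ref.~\cite{bcv}. To see this, use the noise without blocks and put
$V(\eta)=\E[e^{i(\Psi_y-\Psi_x)}\mid\eta]$, with $\Psi$ as in Lemma~\ref{decode}.
Then $V(\eta+d\theta)=e^{i(\theta_y-\theta_x)}V(\eta)$ and $|V|\le1$. By
(\ref{nish}), (\ref{mmp}) and (\ref{Psi}), for all $x,y$ and $T\le T_0$,
\[
 \langle\cos(\theta_y-\theta_x)\rangle_0\ge|\E V|\ge1-KT .
\]
This includes OBC, where $\gamma_m$ is identically zero.

Finally we identify which property of the fractal matters. Consider a generalized
Sierpi\'nski carpet graph in $\mathbb Z^d$ in the sense of Ref.~\cite{bb}. It is
built from a connected, non-diagonal pattern in a cube of side $l\ge3$, which has
the symmetries of the cube and contains its edges. Let $d_f$, $d_w$ and
$d_s=2d_f/d_w$ be its fractal, walk and spectral dimensions. Graph distance is
comparable to Euclidean distance. The heat kernel bounds of Ref.~\cite{bb} imply two
estimates on the infinite graph~\cite{bb2}:
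\begin{itemize}
\item[(a)] $\min_c\sum_{B(x,R)}(g-c)^2\le KR^{d_w}\|dg\|^2_{B(x,KR)}$ for all $g$;
\item[(b)] some $g$ equal to 1 on $B(x,R)$ and to 0 outside $B(x,2R)$ has
$\|dg\|^2\le KR^{d_f-d_w}$.
\end{itemize}

\begin{theorem}\label{t4}
Take the carpet of order $m$, with side $L=l^m$ and PBC. If $d_s>2$, the bounds of
Theorem~\ref{t1} hold, with constants depending on the pattern. If $d_s<2$, there
is $c>0$ such that at every temperature
\[
 \Upsilon(b)/C_m\le6e^\beta\exp\big(-cL^{(d_w-d_f)/2}\big)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Let $d_s>2$. Let $U$ be one carpet of order $r$, or two adjacent ones, placed at
the origin. Extend $g$ from $U$ to the infinite graph by repeated reflection in the
faces of the box containing $U$. Apply (a) to a ball of radius $Kl^r$ containing
$U$. The enlarged ball meets boundedly many cells of order $r$, so (\ref{P}) holds
with $\delta=Kl^{r(d_w-d_f)}$. Since $d_w<d_f$, we can choose $p\ge6$ so that
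$\delta^{p/2}M^2\to0$ as $r\to\infty$, where now $M=l^{rd_f}$. The proofs of
Lemma~\ref{decode} and Theorem~\ref{t1} then apply, with the degree bound $2d$ in
place of 6.

Let $d_s<2$. Cover the face $x_1=0$ by boundedly many balls of radius $L/8$ centred
on it, and take the maximum of the functions in (b). Average the result over the
reflections of the cube in the other coordinates. We obtain $g$ equal to 1 on that
face and 0 on the opposite one, such that $b-dg$ vanishes on all added bonds. Thus
$C_m\le KL^{d_f-d_w}$. The derivation of (\ref{mgf}) is valid on any graph. For an
integer $W$ and $t>0$ we have $(tW)^2\le3e^{-t/2}e^{t|W|}$. With $t=C_m^{-1/2}$
this gives $\Upsilon(b)\le6e^\beta C_m\exp(-1/(2\sqrt{C_m}))$.
\end{proof}

\section{Conclusions}\label{concl}

The XY-model on the Menger sponge has a stiff phase at low temperature and a phase
without stiffness at high temperature. At low temperature its helicity modulus
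equals the ground-state value up to a relative error of at most $T/2+O(T^2)$,
uniformly in the system size. With periodic boundary condition the first-order
spin-wave correction is exact, again uniformly. The helicity modulus per site
tends to zero in both phases, so its vanishing does not test for a transition; it
must be compared with the conductance. The remark of Ref.~\cite{pm} that the
fractal dimension is not the deciding quantity can be made precise: for
generalized Sierpi\'nski carpets with $d_s\ne2$, a stiff phase exists exactly when
$d_s>2$.

Our constants are not optimized and give no useful estimate of $T_c$. We have not
shown that $\gamma_m(T)/\gamma_m(0)$ converges as $m\to\infty$, or that stiffness
and long range order disappear at the same temperature. The borderline case
$d_s=2$ also remains outside the method.

\end{document}
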